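\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\bfl{{\bf l}}
\def\bfv{{\bf v}}
\def\bfw{{\bf w}}
\def\cald{{\mathcal D}}
\def\calf{{\mathcal F}}
\def\cali{{\mathcal I}}
\def\gp{{\mathfrak p}}
\def\gt{{\mathfrak t}}

\begin{document}

\title{Isotropy Weights and Positivity in Sasaki Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer and T{\o}nnesen-Friedman showed that a Sasaki cone of dimension greater than one is entirely positive when the contact bundle $\cald$ has torsion first Chern class, and they found the range of positivity in the $\bfw$-cone of a weighted $S^3$ join. We derive both results from one Chern--Weil identity, with no use of vanishing theorems, orbifolds or approximation. The first result extends to the case where $c_1(\cald)$ has a positive semidefinite representative that is basic for the whole torus. An example shows that their statement for an arbitrary positive definite representative is false.
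\end{abstract}

\maketitle

\section{Introduction}
This note gives elementary proofs of the positivity theorems of Boyer and T{\o}nnesen-Friedman \cite{BT}. These concern the set $\gp^+$ of Reeb fields $\xi$ in a Sasaki cone $\gt^+$ whose basic first Chern class $c_1(\calf_\xi)$ is positive. Theorem 2.7 of \cite{BT} gives $\gp^+=\gt^+$ when $c_1(\cald)$ is torsion and $\gp^+\neq\emptyset$, and its proof applies equally when the last condition is replaced by $\dim\gt^+>1$. That proof is a reduction to the vanishing theorem by which null and negative Sasakian structures have a one dimensional automorphism group. Proposition 4.2 of \cite{BT} locates the change of type in the $\bfw$-cone of a join. Its proof identifies the quasi-regular quotients as ruled orbifolds, compares their orbifold Chern classes with admissible K\"ahler classes, and reaches irregular Reeb fields by continuity.

Here both results come from the identity
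$$c_1(\calf_\xi)=[\Omega+\lambda(\xi)\,d\eta_\xi]_B,$$
in which $\Omega$ is a fixed form and $\lambda$ is linear. For the first, we read off the sign of $\lambda$ at the maximum and minimum of a contact Hamiltonian (Theorem \ref{main}). For the second, the right hand side is an explicit block diagonal form, and it decides positivity for all Reeb fields of the $\bfw$-cone at once (Theorem \ref{range}). No result of \cite{BT} is used. The statement on total transverse scalar curvature in \cite{BT} is quoted there from \cite{BHL}, and we do not revisit it.

Some corrections to \cite{BT} are needed. Its Theorem 2.8 asserts that $\gp^+=\gt^+$ whenever $c_1(\cald)$ is represented by a positive definite $(1,1)$-form. We do not prove this, because it is false (Remark \ref{hyp} and Example \ref{counter}). Theorem \ref{main} is a valid replacement that also contains the torsion case. In Proposition 4.2 of \cite{BT} one strict inequality should be weak, and the constant $\cali_N$ needs an intrinsic definition when the base is not monotone (Remark \ref{compare}).

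The tools are classical. The function $\lambda$ is the moment of an invariant connection, as in equivariant Chern--Weil theory \cite[Section 7.1]{BGV}. For Gorenstein cones it is, up to normalization, the charge of the holomorphic volume form in \cite{MSY}; see also \cite{FOW}. The relation between isotropy weights and the Hessian of a Hamiltonian goes back to Frankel \cite{Fra}, and comparing weights at the two extrema is a familiar device for Hamiltonian circle actions, cf.\ \cite{Ono}. The dependence of the transverse Ricci form on the Reeb field is computed in \cite{BHL}. For smooth quotients, the inequalities of Theorem \ref{range} originate with Koiso \cite{Koi}.

\section{The Sasaki Cone}
Let $M^{2n+1}$ be a compact connected Sasaki manifold with contact form $\eta$ and CR structure $(\cald,J)$, so that $d\eta(X,JX)>0$ for $0\ne X\in\cald$. Let $T$ be a torus of Sasaki automorphisms whose Lie algebra $\gt$ contains the Reeb field, and put
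$$\gt^+=\{\xi\in\gt~|~\eta(\xi)>0\}.$$
This is the Sasaki cone when $T$ is maximal, but we allow smaller tori. Each $\xi\in\gt^+$ is the Reeb field of a $T$-invariant Sasakian structure with CR structure $(\cald,J)$ and contact form $\eta_\xi=\eta/\eta(\xi)$. Its transverse Ricci form defines the basic class $c_1(\calf_\xi)=[\rho^T_\xi/2\pi]_B$. We call $\xi$ {\it positive}, and write $\xi\in\gp^+$, if this class contains a basic $(1,1)$-form that is positive definite on $\cald$. See \cite{BG} for these notions. A closed form $\Omega$ is {\it $T$-basic} if $\iota_\zeta\Omega=0$ for all $\zeta\in\gt$. Such a form is $T$-invariant.

Throughout, the circle is $\bbr/\bbz$, acting on $\bbc$ by $e^{2\pi it}$. Let $P$ be the circle bundle of rays in $\Lambda^n_\bbc\cald$. A connection form $\theta$ on $P$ has {\it Chern form} $-d\theta$, which descends to $M$ and represents the real class $c_1(\cald)_\bbr$. The torus acts on $P$ through its differentials. We use the same letter for an element of $\gt$ and its lift to $P$, and we omit pullbacks by projections from the notation.

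\begin{lemma}\label{cw}
Let $\Omega$ be a closed $T$-basic form representing $c_1(\cald)_\bbr$. Then $\Omega$ is the Chern form of a $T$-invariant connection $\theta$. For any such $\theta$ and any $\zeta\in\gt$, the function $\lambda(\zeta)=\theta(\zeta)$ is constant, and
\begin{equation}\label{key}
c_1(\calf_\xi)=[\Omega+\lambda(\xi)\,d\eta_\xi]_B\qquad\text{for all }\xi\in\gt^+.
\end{equation}
\end{lemma}

\begin{proof}
Add a 1-form from $M$ to any connection so that its Chern form becomes $\Omega$, and average over $T$. This gives $\theta$. By Cartan's formula $d(\theta(\zeta))=\iota_\zeta\Omega=0$, so $\theta(\zeta)$ is constant.

The connection $\theta-\lambda(\xi)\eta_\xi$ is $\xi$-invariant and vanishes on $\xi$. The same is true of the connection induced on $P$ by the transverse Levi-Civita connection, since by definition $\nabla^T_\xi X=[\xi,X]$ for sections $X$ of $\cald$. The two connections therefore differ by a basic 1-form. Their Chern forms are $\Omega+\lambda(\xi)d\eta_\xi$ and $\rho^T_\xi/2\pi$.
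\end{proof}

\begin{theorem}\label{main}
Suppose that $\dim\gt^+>1$ and that $c_1(\cald)_\bbr$ is represented by a closed $T$-basic $(1,1)$-form $\Omega$ which is positive semidefinite on $\cald$. Then $\gp^+=\gt^+$.
\end{theorem}

\begin{proof}
Fix $\xi\in\gt^+$. By \eqref{key} it is enough to show that $\lambda(\xi)>0$. The Hamiltonian $f=\eta_\xi(\zeta)$ of an element $\zeta\in\gt$ satisfies
\begin{equation}\label{ham}
df=d\eta_\xi(\,\cdot\,,\zeta).
\end{equation}

We claim that $\lambda(\zeta)>0$ if $\zeta\neq0$ and $\min f=0$. At a minimum point $p$ both $f$ and $df$ vanish, so $\zeta_p=0$ by \eqref{ham}. The flow of $\zeta$ then fixes $\xi_p$ and acts unitarily on $\cald_p$, say with eigenvalues $e^{2\pi ia_jt}$ on a basis $e_1,\dots,e_n$. It rotates the fiber $P_p$ with speed $\sum a_j$, whence $\lambda(\zeta)=\sum a_j$. Differentiating \eqref{ham} at $p$ gives
$$0\leq \operatorname{Hess}_pf(e_j,e_j)=2\pi a_j\,d\eta_\xi(e_j,Je_j),$$
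so every $a_j\geq0$. They are not all zero, because an isometry of $M$ that fixes $p$ and acts trivially on $T_pM$ is the identity. This proves the claim.

Now take any $\zeta\in\gt\setminus\bbr\xi$, and let $m$ and $m'$ be the minimum and maximum of its Hamiltonian. The claim applies to $\zeta-m\xi$ and to $m'\xi-\zeta$. Adding the two inequalities gives $(m'-m)\lambda(\xi)>0$, so $\lambda(\xi)>0$.
\end{proof}

\begin{corollary}[{\cite[Theorem 2.7]{BT}}]\label{torsion}
Suppose that $c_1(\cald)$ is torsion. If $\dim\gt^+>1$ or $\gp^+\neq\emptyset$, then $\gp^+=\gt^+$.
\end{corollary}

\begin{proof}
If $\dim\gt^+>1$, take $\Omega=0$. Otherwise $\gt^+$ is a single ray, along which neither $\calf_\xi$ nor $c_1(\calf_\xi)$ changes.
\end{proof}

\begin{remark}\label{hyp}
Theorem 2.8 of \cite{BT} assumes only that $c_1(\cald)$ has a positive definite $(1,1)$ representative. Every compact Sasaki manifold satisfies this, even with a representative that is basic for a prescribed $\xi$: take $\rho^T_\xi/2\pi+C\,d\eta_\xi$ with $C$ large. Such a form need not represent $c_1(\calf_\xi)$, and this is where the argument in \cite{BT} fails. One could instead require a single representative to be basic for every $\xi\in\gt^+$, that is, $T$-basic. When $\dim\gt^+>1$ such a form is never definite, since its kernel contains the sections $\zeta-\eta_\xi(\zeta)\xi$ of $\cald$. This is why Theorem \ref{main} is stated for semidefinite forms.
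\end{remark}

\section{The Weighted $S^3$ Join}
We fix notation for the join of \cite{BGO,BT16}. From now on $M$ is a regular Sasaki manifold, a circle bundle over a compact connected K\"ahler manifold $(N,\omega_N)$ of positive dimension. Its Reeb field $\xi_M$ generates the circle action, and $d\eta_M=\omega_N$. For $\bfv=(v_1,v_2)\in\bbr^2$, let $\xi_\bfv$ be the vector field on the unit sphere $S^3\subset\bbc^2$ with flow $(e^{2\pi iv_1t}z_1,e^{2\pi iv_2t}z_2)$, and put
$$|\bfv|=v_1+v_2,\qquad f_\bfv=v_1|z_1|^2+v_2|z_2|^2.$$
Let $\bfl=(l_1,l_2)$ and $\bfw=(w_1,w_2)$ be pairs of coprime positive integers with $w_1\geq w_2$ and $\gcd(l_2,l_1w_1w_2)=1$, and set $q=l_1/l_2$. Let $\eta_\bfw$ be the form on $S^3$ whose kernel is the standard contact bundle $\cald_{S^3}$ and whose Reeb field is $\xi_\bfw$. It satisfies $\eta_\bfw(\xi_\bfv)=f_\bfv/f_\bfw$.

The join $M_{\bfl,\bfw}$ is the quotient of $M\times S^3$ by the free circle action generated by
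$$L=l_2\xi_M-l_1\xi_\bfw.$$
Its contact form pulls back to $l_1\eta_M+l_2\eta_\bfw$, and the quotient map identifies $\cald_M\oplus\cald_{S^3}$ complex linearly with the pullback of its contact bundle $\cald$. We take for $T$ the two dimensional torus of automorphisms induced by the diagonal unitary action on $S^3$. Its cone is the {\it $\bfw$-cone} $\gt^+_\bfw=\{\xi_\bfv~|~v_1,v_2>0\}$, and for $\xi_\bfv\in\gt^+_\bfw$ we have
\begin{equation}\label{etav}
\eta_{\xi_\bfv}=h\,(q\eta_M+\eta_\bfw),\qquad h=f_\bfw/f_\bfv.
\end{equation}
The set of positive elements of $\gt^+_\bfw$ is denoted by $\gp^+_\bfw$.

\section{Positivity in the $\bfw$-Cone}

\subsection{A Representative of $c_1(\calf_\xi)$}
On a join the data of Lemma \ref{cw} can be written down.

\begin{lemma}\label{rep}
Let $\rho$ be any closed 2-form on $N$ representing $c_1(N)$. Then $\rho-q|\bfw|\omega_N$ is a $T$-basic representative of $c_1(\cald)_\bbr$, and for every $\xi_\bfv\in\gt^+_\bfw$ the class $c_1(\calf_{\xi_\bfv})$ is represented by
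$$\sigma=\rho-q|\bfw|\,\omega_N+|\bfv|\,d\eta_{\xi_\bfv}.$$
\end{lemma}

\begin{proof}
The section $s(z)=(-\bar z_2,\bar z_1)$ trivializes $\cald_{S^3}$, and a diagonal unitary matrix $A$ sends $s(z)$ to $(\det A)\,s(Az)$. So the pullback of $P$ to $M\times S^3$ is the pullback of the circle bundle of $K_N^{-1}$, with $A$ acting on the fiber coordinate by $\det A$ and the flow of $\xi_M$ leaving that coordinate fixed. Let $\theta_N$ be the pullback of a connection on $K_N^{-1}$ with Chern form $\rho$. Then $\theta_N(\xi_M)=0$ and $\theta_N(\xi_\bfv)=|\bfv|$. The invariant connection $\theta_N+q|\bfw|\eta_M$ thus vanishes on $L$ and descends to $P$. Its Chern form $\rho-q|\bfw|\omega_N$ comes from $N$, so it is $T$-basic, and $\lambda(\xi_\bfv)=|\bfv|$. Now apply \eqref{key}.
\end{proof}

By \eqref{etav}, the form $\sigma$ is block diagonal on $\cald_M\oplus\cald_{S^3}$:
\begin{equation}\label{block}
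\sigma|_\cald=(\rho+u\,\omega_N)\oplus|\bfv|h\,d\eta_\bfw,
\end{equation}
where
$$u=q\,(|\bfv|h-|\bfw|)=q\,(w_1v_2-w_2v_1)\,\frac{|z_1|^2-|z_2|^2}{v_1|z_1|^2+v_2|z_2|^2}.$$
The last fraction has range $[-1/v_2,1/v_1]$, with the endpoints attained at $(0,1)$ and $(1,0)$. So $u$ takes its minimum at one of these two points, and this minimum is $-\tau$, where
\begin{equation}\label{tau}
\tau=q\max\Bigl\{w_1-w_2\frac{v_1}{v_2},\ w_2-w_1\frac{v_2}{v_1}\Bigr\}\geq0.
\end{equation}

\subsection{Type Changing}
Define
$$\cali_N=\sup\{t\in\bbr~|~c_1(N)-t[\omega_N]\text{ is a K\"ahler class}\},\qquad \kappa=\frac{l_2\cali_N}{l_1}.$$
The K\"ahler cone is an open convex cone containing $[\omega_N]$, so $c_1(N)-t[\omega_N]$ is K\"ahler exactly when $t<\cali_N$. In particular $N$ is Fano exactly when $\cali_N>0$. If $[\omega_N]$ is primitive and $c_1(N)$ is a positive multiple of it (the monotone case), then $\cali_N$ is the Fano index.

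\begin{theorem}[{cf.\ \cite[Proposition 4.2]{BT}}]\label{range}
A Reeb field $\xi_\bfv\in\gt^+_\bfw$ is positive if and only if $c_1(N)-\tau[\omega_N]$ is a K\"ahler class, that is, if and only if
\begin{equation}\label{ineq}
w_1-w_2\frac{v_1}{v_2}<\kappa\qquad\text{and}\qquad w_2-w_1\frac{v_2}{v_1}<\kappa.
\end{equation}
Hence $\gp^+_\bfw\neq\emptyset$ if and only if $N$ is Fano, and in that case:
\begin{enumerate}
\item $\gp^+_\bfw=\gt^+_\bfw$ if and only if $\kappa\geq w_1$.
\item If $\kappa<w_2$, then $\gp^+_\bfw$ is given by
$$\frac{w_1-\kappa}{w_2}<\frac{v_1}{v_2}<\frac{w_1}{w_2-\kappa}.$$
\item If $w_2\leq\kappa<w_1$, then $\gp^+_\bfw$ is given by
$$\frac{w_1-\kappa}{w_2}<\frac{v_1}{v_2}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
If $c_1(N)-\tau[\omega_N]$ is K\"ahler, choose $\rho$ so that $\rho-\tau\omega_N$ is a K\"ahler form. Since $u\geq-\tau$, both blocks of \eqref{block} are positive definite of type $(1,1)$, and $\xi_\bfv$ is positive.

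Conversely, choose $p\in\{(1,0),(0,1)\}$ with $u(p)=-\tau$, and define $j:M\to M_{\bfl,\bfw}$ by $j(x)=[x,p]$. As $L$ projects to zero, $j_*\xi_M=q\xi_\bfw$. At $p$ the field $\xi_\bfw$ is a multiple of $\xi_\bfv$. So $j^*$ takes $\xi_\bfv$-basic forms to $\xi_M$-basic forms, which are forms on $N$. By \eqref{block}, $j^*\sigma=\rho-\tau\omega_N$. Since $j_*$ embeds $\cald_M$ complex linearly in $\cald$, a positive representative of $[\sigma]_B$ pulls back to a K\"ahler form in $c_1(N)-\tau[\omega_N]$.

Positivity is thus equivalent to $\tau<\cali_N$, which is \eqref{ineq} by \eqref{tau}. We have $\tau\geq0$, with equality at $\bfv=\bfw$, so there is a solution exactly when $\cali_N>0$. Solving \eqref{ineq} for $v_1/v_2\in(0,\infty)$ gives (1)--(3).
\end{proof}

\begin{remark}\label{compare}
Items (2) and (3) are the ranges given in \cite{BT}. There $\cali_N$ is the coefficient of $[\omega_N]$ when $c_1(N)$ is expanded in a basis. This agrees with our constant in the monotone case, but otherwise it depends on the basis. Item (1) appears in \cite{BT} with a strict inequality. Equality does occur, for instance when $N=\bbc\bbp^1$, $\bfl=(1,1)$ and $\bfw=(2,1)$, and then \eqref{ineq} holds on the whole $\bfw$-cone.

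To recover the cohomological form of (1), let $\gamma$ be the pullback of $[\omega_N]/l_2$ to the join. By Lemma \ref{rep}, $c_1(\cald)_\bbr+l_1w_2\gamma$ is the pullback of $c_1(N)-qw_1[\omega_N]$. The condition $\kappa\geq w_1$ says that this class on $N$ lies in the closure of the K\"ahler cone.
\end{remark}

\subsection{Examples}
The first example applies Theorem \ref{main} beyond the torsion case. The second shows that the representative there cannot be arbitrary.

\begin{example}\label{mono}
In the monotone case take $\rho=\cali_N\omega_N$ in Lemma \ref{rep}. Then $c_1(\cald)_\bbr=k\gamma$ with $k=l_2\cali_N-l_1|\bfw|$, and this class has the $T$-basic representative $(k/l_2)\,\omega_N$. If $k\geq0$, Theorem \ref{main} shows that the whole $\bfw$-cone is positive, in agreement with Theorem \ref{range}.
\end{example}

\begin{example}\label{counter}
Take $M=S^3$, $N=\bbc\bbp^1$, $\bfw=(1,1)$ and $\bfl=(4,1)$. This join also occurs among the examples of \cite[Section 4.3]{BT}. Here $\kappa=\frac12$, so $\gp^+_\bfw$ is given by $\frac12<v_1/v_2<2$, and the Reeb field $\xi_{(1,3)}$ is not positive. Yet $c_1(\cald)$ has a positive definite $(1,1)$ representative by Remark \ref{hyp}. This contradicts Theorem 2.8 of \cite{BT}.

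Reading the hypothesis of that theorem as $c_1(\cald)=k\gamma$ with $k>0$ does not repair it. Exchanging the two copies of $S^3$ identifies this join, together with its three dimensional maximal torus, with the join for $\bfl=(1,4)$ and $\bfw=(1,1)$. The latter has $k=6$. Its $\bfw$-cone is positive by Example \ref{mono}, but its full Sasaki cone contains the image of $\xi_{(1,3)}$, which is not positive.
\end{example}

\end{document}
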